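\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\medskip\noindent{\it Proof}.}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\eps}{\varepsilon}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\1{{\mathbf 1}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}

\begin{document}

\title{A Wetting Transition for the Poisson-Voronoi Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson-Voronoi approximation of a convex body $K$ consists of the Voronoi cells of those Poisson points that fall into $K$. We condition on its volume being much too large and show that it undergoes a first-order wetting transition in every dimension $d\geq2$. Below a critical value the excess volume stays at the boundary of $K$. Above it the rate function is exactly affine, and large excesses condense far from the boundary. For smooth $K$, intensity $\lambda$ and an excess of order $\lambda^{-1/(2d)}$, we obtain a two-term expansion of the logarithmic tail probability and a limit shape. The excess forms a film that covers precisely the part of the boundary where the mean curvature is below a threshold, and its thickness is inversely proportional to the mean curvature.
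\end{abstract}

\section{Introduction}

Let $\eta$ be a stationary Poisson point process of intensity $\lambda$ in $\R^d$, $d\geq2$, and let $K$ be a convex body. The Poisson-Voronoi approximation $\A(K)$ is the set of all $z\in\R^d$ whose nearest point of $\eta$ lies in $K$. Its volume
$$\PV(K)=\Vol(\A(K))$$
is an unbiased estimator of $\Vol(K)$ that uses only the knowledge of which points of $\eta$ belong to $K$.

The typical error of this estimator is well understood. Heveling and Reitzner \cite{HR} bounded the variance by a multiple of $\lambda^{-1-1/d}$, and Schulte \cite{Schulte} proved a matching lower bound and a central limit theorem. Variance asymptotics, rates of convergence and extensions to irregular sets are given in \cite{LSY,LV,TY,Yukich}. For the tails, \cite{HR} contains a concentration inequality with logarithmic losses. Here we ask how a large error comes about: how unlikely is it, and what does $\A(K)$ look like when it occurs? The answer involves a phase transition of which the Gaussian theory shows no trace.

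We assume that $\partial K$ is of class $C^2$ and that the sum $H$ of its principal curvatures is positive everywhere. We write $S$ for the surface area of $K$, $dp$ for surface measure and $\nu$ for the outer unit normal. The constants in our results come from the half-space $\R^{d-1}\times(-\infty,0]$. At intensity one, its Poisson-Voronoi approximation is the region below the graph of a random function $h$, and we put
$$\Lambda(\theta)=\lim_{n\to\infty}\frac1{n^{d-1}}\log\E\exp\Big(\theta\int_{[0,n]^{d-1}}h(p)\,dp\Big),\qquad\theta\geq0.$$
With $\gamma=\Lambda(2)$ and $x_c=\Lambda'(2-)$, which depend only on $d$, we define for $x,y\geq0$
$$I(x)=\sup_{0\leq\theta\leq2}\big(\theta x-\Lambda(\theta)\big),\qquad
\Gamma_K(y)=\sup_{\mu\geq0}\Big(2\mu y-\int_{\partial K}\Big(\frac{\mu^2}{H}-\gamma\Big)_+dp\Big).$$
Our first theorem establishes the transition and gives the tail of $\PV(K)$.

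\begin{theorem}\label{thm:tail}
\begin{itemize}
\item[a)] $\Lambda(\theta)$ is finite if and only if $\theta\leq2$, and $0<\gamma/2\leq x_c<\infty$. Consequently,
$$I(x)>2x-\gamma\ \text{ for }x<x_c\qquad\text{and}\qquad I(x)=2x-\gamma\ \text{ for }x\geq x_c.$$
\item[b)] For every $M>0$ we have, as $\lambda\to\infty$ and uniformly in $0\leq v\leq M\lambda^{-1/(2d)}$,
$$-\log\P\big(\PV(K)\geq\Vol(K)+v\big)=\lambda^{1-\frac1d}\Big(S\,I\big(\lambda^{\frac1d}v/S\big)+\Gamma_K\big(\lambda^{\frac1{2d}}v\big)+o(1)\Big).$$
\end{itemize}
\end{theorem}

For $v=y\lambda^{-1/(2d)}$ with $y>0$, the right hand side is the two-term expansion
$$2y\lambda^{1-\frac1{2d}}+\big(\Gamma_K(y)-\gamma S+o(1)\big)\lambda^{1-\frac1d}.$$
The first term does not depend on $K$. The second one decides the geometry of the conditioned approximation. To describe it, let $\P_v$ be the conditional probability given $\PV(K)\geq\Vol(K)+v$, and let
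$$V_R=\frac{\lambda^{1/d}}{S}\Vol\big(\{z\in\A(K)\setminus K:\rho(z,K)\leq R\lambda^{-1/d}\}\big),\qquad0<R\leq\infty,$$
where $\rho$ is the Euclidean distance.

\begin{theorem}\label{thm:shape}
There is a constant $x^*\in[x_c,\infty)$, depending only on $d$, such that the following holds as $\lambda\to\infty$.
\begin{itemize}
\item[a)] Let $v=xS\lambda^{-1/d}$ with $0\leq x<x_c$. For every $\eps>0$ there is an $R<\infty$ such that $\P_v(V_\infty-V_R>\eps)\to0$.
\item[b)] Let $v=xS\lambda^{-1/d}$ with $x>x^*$. Then $\P_v(V_R>x^*)\to0$ for every $R<\infty$.
\item[c)] Let $v=y\lambda^{-1/(2d)}$ with $y>0$, let $\mu$ attain the supremum in $\Gamma_K(y)$, and suppose that $\{H=\mu^2/\gamma\}$ has surface measure zero. Put
$$u_y=\frac\mu H\,\1\Big(H<\frac{\mu^2}\gamma\Big),\quad K_y=K\cup\{p+s\nu(p):p\in\partial K,\ 0\leq s\leq\lambda^{-\frac1{2d}}u_y(p)\}.$$
Then $\P_v\big(\Vol(\A(K)\Delta K_y)>\eps v\big)\to0$ for every $\eps>0$.
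\end{itemize}
\end{theorem}

In a) the excess stays within a bounded number of cell diameters of $K$. In b) we have $V_\infty\geq x$, so an amount of at least $x-x^*$ escapes to a diverging number of cell diameters, although the layers next to $K$ remain almost unoccupied as $R$ grows. In c) this condensate has become a film. It appears first at the flattest points of $\partial K$, ends with a jump along a level set of $H$, and covers all of $\partial K$ once $y>\sqrt{\gamma\max H}\int_{\partial K}H^{-1}dp$. The condition on the level set holds for all $y$ if $\partial K$ is real analytic and not a sphere. For the unit ball, $\Gamma_K(y)$ equals $2y\sqrt{(d-1)\gamma}$ up to $y=S\sqrt{\gamma/(d-1)}$ and $(d-1)y^2/S+\gamma S$ beyond.

The mechanism is as follows. To push the boundary of $\A(K)$ out by $s$, one has to empty a layer of thickness $2s$. Under an exponential tilt with $\theta=2$, gain and cost cancel. An interface that stays near $\partial K$ then still earns $\gamma$ per unit area from its fluctuations, while a detached one earns nothing and pays for curvature. Accordingly,
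\begin{equation}\label{eq:variational}
\Gamma_K(y)=\min\Big\{\int_{\partial K}\big(Hu^2+\gamma\1(u>0)\big)dp:\ u\geq0,\ \int_{\partial K}u\,dp=y\Big\}.
\end{equation}
The transition is of first order in the sense that the mean height $\Lambda'(\theta)$ stays bounded up to the threshold $\theta=2$. This fails for $d=1$, where $\E e^{\theta h}=(1-\theta^2/4)^{-1}$.

Large deviations of geometric functionals that arise from a homogeneous change of the process are treated in \cite{SY}. Condensation was proved by Chatterjee and Harel \cite{CH} for edge counts and by Hirsch and Willhalm \cite{HW} for edge lengths raised to a power larger than $d$, in regimes where the condensate carries the entire excess. In our problem the two mechanisms compete at the same speed. The role of unions of empty balls, the Voronoi flowers, is familiar from the study of large cells, see \cite{CDE}. Wetting transitions and droplets on a wall are classical for lattice interface models, see \cite{BI,Velenik}, and we borrow the language and the comparison with a solid-on-solid model from there. That some rate function governs the scale $\lambda^{-1/d}$ is the soft part of our results. Their substance is the finiteness of $x_c$, the term $\Gamma_K$ and Theorem \ref{thm:shape}, which we have not found in the literature.

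The main difficulty is that the model has no small parameter, so the interface near the wall cannot be described perturbatively. We use positive association to insert this unknown state into regions where the interface is high. This gives a Peierls-type estimate with the sharp constant $\gamma$. An iteration over heights in the spirit of De Giorgi then bounds the mean height.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:interface} contains the analysis of the flat interface. It is transferred to curved boundaries in Section \ref{sec:tail}, where Theorem \ref{thm:tail} is proved, and Theorem \ref{thm:shape} is derived in Section \ref{sec:shape}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and scaling.} We put $k=d-1$ and $L=\lambda^{1/d}$. From now on $\eta$ has intensity one and $K$ is replaced by $K_L=LK$. With $A=\A(K_L)$, the variable $Z=\Vol(A)-\Vol(K_L)$ has the distribution of $\lambda(\PV(K)-\Vol(K))$. We write $B^d(z,r)$ for open balls, $\kappa_d$ for the volume of the unit ball, $|\cdot|$ for $k$-dimensional measure, $\#$ for cardinality, $\wedge$ for the minimum and $Q_n=[0,n]^k$. The constants $c,C>0$ may change from line to line and depend only on $d$ and $K$ unless stated otherwise.

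\paragraph{Positive association.} A functional of $\eta$ is called \emph{increasing} if it does not decrease when points are added inside the approximated set or removed outside it. For example, $\1(z\in A)$ is increasing. By the Harris-FKG inequality (Theorem 20.4 in \cite{LP}, and truncation), $\E F_1F_2\geq\E F_1\,\E F_2$ for non-negative increasing $F_1,F_2$. Together with Jensen's inequality this gives
\begin{equation}\label{eq:FKG}
\E e^{F-W}\geq e^{-\E W}\,\E e^F\qquad\text{if $F$ and $-W$ are increasing.}
\end{equation}
For the half-space, let $(f(p))_{p\in\R^k}$ be a stationary, integrable field of increasing functionals. Then $B\mapsto\log\E\exp\int_Bf$ is superadditive and at least $|B|\,\E f(0)$, so that
\begin{equation}\label{eq:pressure}
\Pi(f):=\lim_{n\to\infty}n^{-k}\log\E\exp\int_{Q_n}f=\sup_{n\in\mathbb N}n^{-k}\log\E\exp\int_{Q_n}f.
\end{equation}
In particular, $\Lambda(\theta)=\Pi(\theta h)$ exists and is convex and lower semicontinuous.

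\paragraph{The flat interface.} We write $z=(p,s)\in\R^k\times\R$ and call $s$ the height of $z$. Let $\omega^-\subset\{s\leq0\}$ and $\omega^+\subset\{s\geq0\}$ be non-empty closed sets. The function $s\mapsto\rho(z,\omega^\pm)^2-s^2$ is an infimum of affine functions, with non-negative slopes for $\omega^-$ and non-positive slopes for $\omega^+$. Hence $\rho(z,\omega^-)<\rho(z,\omega^+)$ holds exactly for $s$ below some value $h(p;\omega^-,\omega^+)$, which increases with $\omega^-$ and decreases with $\omega^+$. If $\eta^-$ and $\eta^+$ are the parts of $\eta$ in the lower and upper half-space, then $h(p)=h(p;\eta^-,\eta^+)$. We put $Z_n=\int_{Q_n}h$. By reflection, $Z_n$ is symmetric.

For $\tau\geq0$ let
$$m_\tau(p)=\inf\{s+\|p-p'\|^2/s:\ (p',s)\in\eta^+,\ s\geq\tau\}.$$
Then $m(p):=m_0(p)$ is the diameter of the largest empty ball that touches the hyperplane at $p$ from above. Let $\xi(p)$ be the corresponding diameter below the hyperplane, so that $\P(\xi>u)=\exp(-\kappa_d(u/2)^d)$. We have
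\begin{equation}\label{eq:hm}
-\xi\leq2h\leq m\leq m_\tau.
\end{equation}
The first inequality holds for every $\omega^+$ in place of $\eta^+$, and the second for every $\omega^-$ in place of $\eta^-$.

For $t>0$ and $B\subset\R^k$ we use the profile
$$\psi_B(p)=\big(t-t^{-1/2}(\rho(p,B)-2t)_+\big)_+.$$
If $\omega^+$ has no point below the graph of $\psi_B$, then
\begin{equation}\label{eq:ramp}
2h(p;\eta^-,\omega^+)\geq\psi_B(p)-1-2\xi(p).
\end{equation}
Indeed, for $0\leq s\leq\psi_B(p)$ we have $\rho(z,\omega^+)\geq(\psi_B(p)-s)/\sqrt{1+1/t}\geq\psi_B(p)-s-1$ and $\rho(z,\eta^-)\leq s+\xi(p)$. This proves (\ref{eq:ramp}) if $\psi_B(p)>1+\xi(p)$, and otherwise (\ref{eq:hm}) does.

\paragraph{The ceiling.} For $t>0$ we define
$$h^c(p)=h(p;\eta^-,\{s\geq t\}),\qquad G=t/2-h^c\geq0,\qquad h_t=\max(-t,h\wedge h^c),$$
and $Z_n^t=\int_{Q_n}h_t$. The functional $h_t(p)$ is increasing and satisfies $2h_t\leq m\wedge t$. It depends only on the points of height less than $t$ whose first coordinate is within distance $2t$ of $p$.

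If $G>g$, then $\eta^-$ misses a cap of depth $2g$ of a ball of radius $t/2+g$. The volume of this cap is at least $\kappa_dg^d$ and tends to infinity with $t$. Hence
\begin{equation}\label{eq:gap}
\E G\to0\qquad\text{as }t\to\infty.
\end{equation}
Since $h_t\leq h+(\xi/2-t)_+$, inequality (\ref{eq:FKG}) shows that for large $t$
\begin{equation}\label{eq:ceilingbelow}
\E e^{\theta Z_n^t}\leq e^{n^k/(2t^2)}\,\E e^{\theta Z_n},\qquad0\leq\theta\leq2.
\end{equation}

\paragraph{Normal coordinates and patches.} Functions on $\partial K$ are transferred to $\partial K_L$ by scaling. A ball of radius $cL$ rolls freely inside $K_L$, and $\nu$ is $C/L$-Lipschitz on $\partial K_L$. Every point outside $K_L$ or within distance $cL$ of $\partial K_L$ can be written as $z=p+s\nu(p)$ with its nearest boundary point $p$ and its height $s$, and $z\mapsto p$ is locally $2$-Lipschitz there. Lebesgue measure is $j_p(s)\,ds\,dp$, where $j_p$ is a polynomial of degree at most $k$ with non-negative coefficients and
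$$j_p(s)=1+H(p)s/L+O(s^2/L^2)\qquad\text{for }|s|\leq L.$$

Let $\Sigma\subset\partial K$ be open with negligible boundary, and fix $n\in\mathbb N$ and $D_0\geq0$. Then $L\Sigma$ contains disjoint \emph{patches}, at mutual distance at least $D_0$, with the following properties as $L\to\infty$. They cover all but a fraction $O(D_0/n)+o(1)$ of $L\Sigma$. After rigid motions, each patch converges to $Q_n$, and within any bounded distance of it $\partial K_L$ converges in $C^1$ to the hyperplane, uniformly over the patches. To obtain them, one almost exhausts $\Sigma$ by disjoint small graphs over cubes in tangent planes, subdivides the cubes by a grid and lets the graphs shrink slowly with $L$.

\section{The interface at the critical tilt}\label{sec:interface}

Everything we need about the half-space is contained in the following theorem.

\begin{theorem}\label{thm:flat}
\begin{itemize}
\item[a)] We have $0<\gamma<\infty$, $\Lambda(\theta)=\infty$ for $\theta>2$, and
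$$\inf_{n\in\mathbb N}\big(-n^{-k}\log\P(Z_n\geq xn^k)\big)=I(x),\qquad x\geq0.$$
\item[b)] For every $b\geq0$, $\ \limsup_{u\to\infty}\Pi\big(2h+b\1(m\geq u)\big)\leq\max(\gamma,b)$.
\item[c)] There is an $x_0<\infty$ such that $x_c\leq x_0$ and such that for every $R>0$ there is a $\theta'\in(0,1]$ with $\Pi\big(2h+\theta'(h_+\wedge R)\big)\leq\gamma+\theta'x_0$.
\end{itemize}
\end{theorem}

The $r$-columns are the sets $(rj+[0,r)^k)\times(0,\infty)$, $j\in\mathbb Z^k$. Given a level $t$, let $t+r^{-k}e_j$ be the smallest height above $t$ of a point of $\eta$ in column $j$. The $e_j$ are independent standard exponential variables, independent of the points below level $t$. Let $e_j^*$ be the minimum of $e_i$ over $i=j$ and its $2k$ neighbours. For $p$ in the base of column $j$ and $\tau\leq t$ we have
\begin{equation}\label{eq:column}
m_\tau(p)\leq t+r^{-k}e_j^*+4kr^2/t.
\end{equation}

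\begin{lemma}\label{lem:SOS}
Let $\cD\subset\mathbb Z^k$ be finite, let $f_j=e_j\1(j\in\cD)$, and let $\cT$ be the sum of $|f_i-f_j|$ over all edges of $\mathbb Z^k$. With $c_0=1/(8k)$,
$$\E\exp\Big(\sum_{j\in\cD}e_j^*+c_0\cT\Big)\leq e^{C\#\cD}.$$
\end{lemma}

\begin{proof}
Let $\partial\cD$ be the set of outer neighbours of $\cD$ and put
$$\sigma=\sum_{j\in\cD}(e_j-e_j^*)+\sum_{j\in\partial\cD}e_j.$$
The expectation is the Lebesgue integral of $\exp(c_0\cT-\sigma)$ over the variables $e_j>0$, $j\in\cD\cup\partial\cD$. An edge within $\cD$ has $|f_i-f_j|\leq(e_i-e_i^*)+(e_j-e_j^*)$. An edge from $i\in\cD$ to $j\in\partial\cD$ has $|f_i-f_j|\leq(e_i-e_i^*)+e_j$. Hence $\cT\leq2k\sigma$, and the integrand is at most $\exp(-c_0\cT-\frac12\sum_{j\in\partial\cD}e_j)$. We keep in $\cT$ only the edges that leave a site of $\cD$ in the first coordinate direction and integrate along each line. This gives the bound $(2/c_0)^{\#\cD}2^{\#\partial\cD}$.
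\end{proof}

\paragraph{Proof of Theorem \ref{thm:flat} a).} By (\ref{eq:hm}), (\ref{eq:column}) with $r=t=1$ and Lemma \ref{lem:SOS}, we have $\gamma<\infty$. Since $Z_1$ is centred and not constant, $\gamma\geq\log\E e^{2Z_1}>0$.

Denote the infimum in a) by $i(x)$. Markov's inequality and (\ref{eq:pressure}) give $\Lambda(\theta)\geq\theta x-i(x)$ for all $\theta\geq0$, so $i\geq I$. The function $i$ is non-decreasing, and $i(0)=0$ by symmetry. It is convex, as one sees by tiling a large cube with cubes of two types and applying the Harris-FKG inequality.

Let $t=2x+1+4\E\xi$. With probability $\exp(-(t+o(1))n^k)$ there is no point of $\eta^+$ below the graph of $\psi_{Q_n}$. Independently, $\int_{Q_n}\xi\leq2n^k\E\xi$ with probability at least $1/2$. On both events (\ref{eq:ramp}) gives $Z_n\geq xn^k$. Thus $i(x)\leq2x+C$. It follows that $\Lambda(\theta)=\infty$ for $\theta>2$ and that all slopes of $i$ lie in $[0,2]$.

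Put $i^*(\theta)=\sup_{x\geq0}(\theta x-i(x))\geq0$. For $\theta<2$, the inequality
$$\E e^{\theta Z_n}\leq1+\theta n^k\int_0^\infty e^{n^k(\theta x-i(x))}dx$$
and $i(x)\geq2x-\gamma$ yield $\Lambda(\theta)\leq i^*(\theta)$. By lower semicontinuity this extends to $\theta=2$. If $\theta$ is a slope of $i$ at $x>0$, then $i(x)=\theta x-i^*(\theta)\leq I(x)$.\hfill$\Box$

\medskip
For the other two parts we have to show that the interface is rarely high under the measure $\Q$ with density proportional to $e^{2Z_n}$. We first integrate out the points above a level $t$. For $\tau\leq t$ and $n$ a multiple of $r$, let $\cD$ be the set of $r$-columns over $Q_n$ whose base meets $\{m_\tau\geq t\}$. This set is determined by the points below level $t$. Let $V=r^k\#\cD$ and let $\cT$ be as in Lemma \ref{lem:SOS}.

\begin{lemma}\label{lem:ceiling}
Let $F\geq0$ depend only on the points of $\eta^+$ below level $t$. Then
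$$\E\big[e^{2Z_n+c_0\cT}F\big]\leq\E\big[e^{2Z_n^t+\eps_tV}F\big]\qquad\text{with}\quad\eps_t=2\E G+4kr^2/t+Cr^{-k}.$$
\end{lemma}

\begin{proof}
The event $h(p)>h^c(p)$ says that the closed ball with centre $(p,h^c(p))$ that touches the ceiling at $(p,t)$ contains no point of $\eta^+$. Adding points to $\eta^-$ shrinks this ball, so the event is increasing. The radius of the ball is at least $t/2$, so the event implies $m(p)\geq t$.

Let $\tilde h(p)=t/2$ on this event and $\tilde h(p)=h_t(p)$ otherwise. Then $\tilde h$ is increasing, and with $D=\{p\in Q_n:m(p)\geq t\}$ we have on $Q_n$
$$2h\leq2\tilde h+\1_D(m-t),\qquad h_t\geq\tilde h-\1_DG.$$
We condition on $\eta^+$, which fixes $D$, and apply (\ref{eq:FKG}) to $\eta^-$. This gives
$$\E[e^{2Z_n}\mid\eta^+]\leq\E[e^{2Z_n^t}\mid\eta^+]\exp\Big(2|D|\,\E G+\int_D(m-t)\Big).$$
Here $|D|\leq V$, and by (\ref{eq:column}) the integral is at most $\sum_{j\in\cD}e_j^*+4kr^2V/t$. Since $Z_n^t$, $F$ and $\cD$ do not depend on the points above level $t$, Lemma \ref{lem:SOS} concludes the proof.
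\end{proof}

The next lemma is the Peierls-type estimate. Let $\ell\leq w\leq n$ be powers of two, and divide $Q_n$ into boxes of side length $w$. Given $0<\tau<q$ and $\delta>0$, we call a box \emph{high} if at most a fraction $\delta$ of the $\ell$-columns over it contain a point with height in $[\tau,q)$.

\begin{lemma}\label{lem:peierls}
For every $\eps\in(0,\gamma/2)$ there are $\tau,\ell,q,\delta,N$ such that for all large $t$, all $w\geq Nt^{3/2}$ and every set $\cS$ of boxes
$$\E\big[e^{2Z_n^t}\1(\text{all boxes in $\cS$ are high})\big]\leq e^{-(\gamma-\eps)w^k\#\cS}\,\E e^{2Z_n^t}.$$
\end{lemma}

\begin{proof}
Let $U$ be the union of the boxes in $\cS$. Remove from each box a margin whose width is a multiple of $\ell$ between $2t^{3/2}$ and $3t^{3/2}$, and let $O$ be the union of the remaining boxes. We use the plateau $\overline\psi=\psi_O$ and the wall $\psi=\psi_{\partial O}$. They vanish outside $U$ and agree outside $O$. Let $O_1$ be the union of the grid cubes of side length $\ell$ in $O$ that have distance at least $2t$ from the support of $\psi$. Then $|U\setminus O_1|\leq C|U|/N$.

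Let $h'$ be $h_t$ computed after deleting the points of $\eta^+$ below the graph of $\psi$, and put
$$Y=\int_{Q_n\setminus O}\Big(\1(\psi>0)\max(2h',\psi)+\1(\psi=0)\,2h'\Big).$$
The variable $Y$ is increasing. Since $h_t$ has range $2t$, it does not depend on the points of $\eta^+$ below the graph of $\overline\psi$. We compare both sides of the assertion with $\E e^Y$.

\emph{Upper bound.} Let $\hat m$ be $m$ computed from the points below the graph of $\overline\psi$ only. On $O$ we have $2h_t\leq\hat m\wedge t$. Outside $O$ we use
$$2h_t\leq2h'\wedge\hat m\leq\max(2h',\psi)+\hat m\wedge\psi-\psi$$
where $\psi>0$, and $h_t\leq h'$ where $\psi=0$. Therefore
$$2Z_n^t\leq Y-\int_{O^c}\psi+\int_U\hat m\wedge\overline\psi.$$
If all boxes in $\cS$ are high, then at most $\delta|U|/\ell^k$ of the $\ell$-columns over $O$ contain a point with height in $[\tau,q)$. Call this event $\cH$. For $t>q$, the pair $(\cH,\hat m)$ is independent of $Y$. A union bound over the set of empty columns gives
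$$\P(\cH)\leq2^{|U|/\ell^k}\exp\big(-(q-\tau)(1-\delta-C/N)|U|\big).$$
Now define $e_j^*$ with $\ell$-columns and level $q$. These variables are independent of $\cH$. For large $t$ we have on the base of column $j$
$$\hat m\wedge\overline\psi\leq q+\ell^{-k}e_j^*+5k\ell^2/q.$$
If the point that realizes $e_j^*$ lies below the graph of $\overline\psi$, this follows as in (\ref{eq:column}). Otherwise it follows because $\overline\psi$ is $t^{-1/2}$-Lipschitz. By Lemma \ref{lem:SOS},
\begin{equation}\label{eq:peierlsupper}
\E\big[e^{2Z_n^t}\1_\cH\big]\leq\E e^Y\exp\Big(-\int_{O^c}\psi+\big(\tau+C\ell^{-k}+5k\ell^2/q+q(\delta+C/N)\big)|U|\Big).
\end{equation}
We choose $\tau,\ell,q,\delta,N$, in this order, so that the coefficient of $|U|$ is at most $\eps/4$. We also take $\ell$ so large that $\log\E e^{2Z_\ell}>(\gamma-\eps/4)\ell^k$. By Fatou's lemma, the same inequality holds for $Z_\ell^t$ if $t$ is large.

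\emph{Lower bound.} Restricting to the event that no point of $\eta^+$ lies below the graph of $\psi$, we obtain $\E e^{2Z_n^t}\geq e^{-\int\psi}\,\E\exp(2\int_{Q_n}h')$. On $O_1$ we have $h'=h_t$ and $\psi=0$. Everywhere, $2h'\geq\psi-1-2\xi$ by (\ref{eq:ramp}). Hence
$$2\int_{Q_n}h'\geq Y+\int_O\psi+2\int_{O_1}h_t-\int_{U\setminus O_1}(1+2\xi).$$
We split $O_1$ into its cubes and apply the Harris-FKG inequality and (\ref{eq:FKG}). This gives
$$\E e^{2Z_n^t}\geq\E e^Y\exp\Big(-\int_{O^c}\psi+(\gamma-\eps/4)|O_1|-C|U\setminus O_1|\Big).$$
For large $N$, the last two terms add up to at least $(\gamma-\eps/2)|U|$. Comparison with (\ref{eq:peierlsupper}) proves the lemma.
\end{proof}

We combine the two lemmas. Fix $\eps$ and the parameters of Lemma \ref{lem:peierls}, and let $\alpha>0$ satisfy $k\alpha^2\leq\min(\tau,1)/4$. For a level $t$, let $r$ and $w$ be the powers of two with
$$\alpha\sqrt t/2<r\leq\alpha\sqrt t,\qquad Nt^{3/2}\leq w<2Nt^{3/2}.$$
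Let $\cB$ be the total area of the high boxes, and put $M(u)=|\{p\in Q_n:m_\tau(p)\geq u\}|$.

\begin{lemma}\label{lem:master}
For all large $t$, all powers of two $n\geq w$ and all $u\geq2t$, we have $\eps_t\leq5k\alpha^2$ and
\begin{align}
&\E_\Q\exp\big(c_0\cT+(\gamma-2\eps)\cB-\eps_tV\big)\leq e^{n^k/t^2},\label{eq:master}\\
&V\leq M(t/4),\qquad M(u)\leq\cB+\frac{CN}{\alpha\delta}\,\frac tu\,\cT.\label{eq:levels}
\end{align}
\end{lemma}

\begin{proof}
The bound for $\eps_t$ follows from (\ref{eq:gap}). Summing Lemma \ref{lem:peierls} over $\cS$ gives
$$\E e^{2Z_n^t+(\gamma-2\eps)\cB}\leq(1+e^{-\eps w^k})^{(n/w)^k}\,\E e^{2Z_n^t}.$$
Now (\ref{eq:master}) follows from Lemma \ref{lem:ceiling} with $F=\exp((\gamma-2\eps)\cB-\eps_tV)$ and from (\ref{eq:ceilingbelow}).

If $p$ and $p'$ lie in the base of the same $r$-column, then $\|p'-p''\|^2\geq\|p-p''\|^2/2-kr^2$ for all $p''$. Hence $m_\tau(p')\geq m_\tau(p)/2-kr^2/\tau\geq m_\tau(p)/2-t/4$, which proves $V\leq M(t/4)$.

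An $r$-column that contains a point with height in $[\tau,q)$ has $m_\tau\leq q+kr^2/\tau<t$ on its base, so it does not belong to $\cD$. In a box that is not high, $f_j=e_j\1(j\in\cD)$ therefore vanishes for at least a fraction $\delta$ of the $r$-columns. We join every column of the box to each of these by a coordinate path. As each edge is used by at most $C(w/r)^{k+1}$ paths, the sum of $f_j$ over all boxes that are not high is at most $Cw\cT/(\delta r)$. If $m_\tau(p)\geq u$, then (\ref{eq:column}) shows that the column of $p$ has $f_j\geq r^ku/3$. Since $w/r\leq4Nt/\alpha$, this gives the second bound in (\ref{eq:levels}).
\end{proof}

\paragraph{Proof of Theorem \ref{thm:flat} b).} Fix $\eps$, then $\alpha$ and $t$ such that $\eps_t+t^{-2}\leq\eps$. For all large $u$, (\ref{eq:levels}) gives $(\gamma-2\eps)M(u)\leq(\gamma-2\eps)\cB+c_0\cT$. Since $V\leq n^k$, (\ref{eq:master}) yields $\E_\Q e^{(\gamma-2\eps)M(u)}\leq e^{\eps n^k}$. Using $m\leq m_\tau$ and $M(u)\leq n^k$, we conclude that
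$$\Pi\big(2h+b\1(m\geq u)\big)\leq\gamma+\eps+(b-\gamma+2\eps)_+.$$
As $\eps$ is arbitrary, b) follows.\hfill$\Box$

\paragraph{Proof of Theorem \ref{thm:flat} c).} We take $\eps=\gamma/4$, a small $\alpha$ to be fixed below, a large $t_0$, and $t_i=8^it_0$. Fix $J\geq1$, let $n$ be a large power of two and put
$$\overline M=\int_{Q_n}m_\tau\wedge t_J.$$
For $\beta\in[0,t_J^{-3}]$, let $\Q'$ have density proportional to $e^{\beta\overline M}$ with respect to $\Q$. This density is at most $\exp(n^k/t_J^2)$. Jensen's inequality and (\ref{eq:master}) at the level $t=4t_i$, $i<J$, give
$$c_0\E_{\Q'}\cT+\frac\gamma2\E_{\Q'}\cB\leq5k\alpha^2\,\E_{\Q'}V+2n^k/t^2.$$
Write $a_i=n^{-k}\E_{\Q'}M(t_i)$. By (\ref{eq:levels}) with $u=2t=t_{i+1}$,
$$a_{i+1}\leq C\Big(1+\frac N{\alpha\delta}\Big)\big(\alpha^2a_i+t_i^{-2}\big).$$
Since $N$ and $\delta$ do not depend on $\alpha$, we can fix $\alpha$ so that the coefficient of $a_i$ is at most $1/16$. Then $a_i\leq C16^{-i}$ for $i\leq J$, and
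\begin{equation}\label{eq:meanheight}
n^{-k}\E_{\Q'}\overline M\leq t_0+\sum_{i<J}t_{i+1}a_i\leq2x_0
\end{equation}
with a constant $x_0$ that does not depend on $J$, $n$ or $\beta$.

Given $R$, choose $J$ with $t_J\geq2R$ and let $\beta=t_J^{-3}$. By convexity,
$$\log\E_\Q e^{\beta\overline M}\leq\beta\,\E_{\Q'}\overline M\leq2\beta x_0n^k.$$
Since $2(h_+\wedge R)\leq m_\tau\wedge t_J$, this proves the second claim with $\theta'=2\beta$.

For the first claim let $\beta=0$, $t=t_J$ and $\theta<2$. We apply Lemma \ref{lem:ceiling} with $F=\exp(-\eps_tV-(2-\theta)\overline M/2)$. Because $Z_n^t\leq\overline M/2$, we obtain
$$\E e^{2Z_n}\,\E_\Q F\leq\E e^{\theta Z_n^t}.$$
We have $\E_\Q V\leq a_{J-1}n^k$. Jensen's inequality, (\ref{eq:meanheight}) and (\ref{eq:ceilingbelow}) give, as $n\to\infty$,
$$\gamma-C16^{-J}-(2-\theta)x_0\leq\Lambda(\theta)+t_J^{-2}.$$
Letting $J\to\infty$, we find $\Lambda(2)-\Lambda(\theta)\leq(2-\theta)x_0$, that is, $x_c\leq x_0$.\hfill$\Box$

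\section{Proof of Theorem \ref{thm:tail}}\label{sec:tail}

Part a) follows from Theorem \ref{thm:flat} a) and c), since convexity and $\Lambda(0)=0$ give $x_c\geq\gamma/2$. For part b), we bound exponential moments of $Z$ from above and construct a film for the bound from below.

Fix a large level $t$ and $R\leq t/2$. For $z=p+s\nu(p)$ with $-t\leq s\leq t/2$, let $\chi(z)$ be the indicator of the event that no point of $\eta$ with height in $(0,t)$ is closer to $z$ than $\rho(z,\eta\cap K_L)\wedge2t$. It is increasing, it depends only on points within distance $2t$ of $z$, and $\chi\geq\1_A$. We put
$$X=\int_{-t\leq s\leq t/2}(\chi-\1_{K_L})\,dz,\quad X_R=\int_{0<s\leq R}\chi\,dz,\quad Z^{\rm far}=\Vol(A\cap\{s>t/2\}).$$
Then $Z\leq X+Z^{\rm far}$ and $|X|\leq CtL^k$.

Let $\mu,\mu'\geq0$, and let $g:\partial K\to[0,\infty)$ be continuous almost everywhere. We define
\begin{align*}
\Phi&=\int_{A\cap\{s>t/2\}}\Big(2+\frac2{\sqrt L}\big(\mu+\mu'\1(s>\sqrt L\,g(p))\big)\Big)dz,\\
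b(p)&=\sup_{u\geq0}\big(2\mu u+2\mu'(u-g(p))_+-H(p)u^2\big).
\end{align*}
As in the flat case, $m(p)$ is the largest diameter of an empty ball that touches $K_L$ at $p$ from outside, and $D=\{p\in\partial K_L:m(p)\geq t\}$. Let $\mathcal F_t$ be generated by the points in $K_L$ and the points of height less than $t$. Then $X$, $X_R$ and $D$ are $\mathcal F_t$-measurable. In the next two statements the constants may depend on $\mu$ and $\mu'$.

\begin{lemma}\label{lem:far}
For large $t$ and $L\geq L_0(t)$,
$$\E[e^\Phi\mid\mathcal F_t]\leq\exp\Big(\int_Db\,dp+Ct^{-1/4}L^k\Big).$$
\end{lemma}

\begin{proof}
Let $r=t^{1/4}$. We divide $\partial K_L$ into the Voronoi cells $C_i$ of a maximal $r$-separated set and call two cells neighbours if their centres are within distance $3r$. The cells have area of order $r^k$, and the resulting graph is connected and has bounded degree. Let $T_i$ be the smallest height above $t$ of a point of $\eta$ over $C_i$, and let $T_i^*$ be the minimum over $i$ and its neighbours. The $T_i$ are independent of each other and of $\mathcal F_t$. Their densities are at most
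\begin{equation}\label{eq:density}
Cr^ke^{CT_i/L}\exp\Big(-|C_i|(T_i-T_i^*)-\int_{C_i}\int_t^{T_i^*}j_p(s)\,ds\,dp\Big).
\end{equation}

Let $p\in C_i$ and $T=T_i^*$. Seen from $p$, the point that realizes $T$ has a component $\sigma\in[T/2,T]$ in direction $\nu(p)$ and a tangential component of length at most $Cr(1+T/L)$. Therefore
$$m(p)\leq T':=T+\eps(1+T/L),\qquad\text{where }\eps=Ct^{-1/2}.$$
If $p+s\nu(p)\in A$ and $s>0$, then the ball of radius $s$ around this point is empty, so $2s\leq m(p)$. Hence only $p\in D$ contribute to $\Phi$, and each of them contributes at most
$$\int_t^{T'}(1+\zeta(s))\,j_p(s/2)\,ds,\qquad\zeta(s)=L^{-1/2}\big(\mu+\mu'\1(s>2\sqrt L\,g(p))\big).$$
Write $T=2\sqrt L\,u$ and $\Theta=\int_0^T(j_p-1)\geq2H(p)u^2$. As $j_p$ has non-negative coefficients,
$$(1+\zeta(s))j_p(s/2)-j_p(s)\leq\zeta(s)-\tfrac12(1-\zeta(s))(j_p(s)-1).$$
We also have $\Theta\geq T(j_p(T)-1)/d$. Since $H$ is bounded away from zero, the integral over $[T,T']$ is therefore at most $2\eps(1+T/L)j_p(T)\leq C\eps(1+\Theta)$. For large $L$, the contribution of $p\in D$ minus $\int_t^Tj_p$ is thus at most
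$$2\mu u+2\mu'(u-g(p))_+-(1-C\eps)H(p)u^2+C\eps\ \leq\ b(p)+C\eps-\eps u.$$
For $p\notin D$ we simply use $-\int_t^Tj_p\leq\eps-\eps u$.

We multiply $e^\Phi$ by the densities (\ref{eq:density}) and insert these bounds. The factors $e^{CT_i/L}$ are absorbed for large $L$, and the conditional expectation is at most $\exp(\int_Db+C\eps L^k)$ times
$$\int\exp\Big(-cr^k\sum_i\big(T_i-T_i^*+\eps L^{-1/2}T_i\big)\Big)\prod_iCr^k\,dT_i.$$
The sum of $T_i-T_i^*$ dominates a constant multiple of the sum of $|T_i-T_{i'}|$ over the edges of a spanning tree. Integrating from the leaves to the root gives a factor $C$ for each of the at most $CL^k/r^k$ cells, and a factor $C\sqrt L/\eps$ for the root.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\theta\in[0,2]$ and $\theta'\in[0,1]$. There is a function $\omega(t)$ that tends to zero as $t\to\infty$ such that
$$\limsup_{L\to\infty}\frac{\log\E e^{\theta X+\theta'X_R+\Phi}}{L^k}\leq\int_{\partial K}\Pi\big(\theta h+\theta'(h_+\wedge R)+b(p)\1(m\geq t)\big)dp+\omega(t).$$
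\end{proposition}

\begin{proof}
By Lemma \ref{lem:far} we may replace $\Phi$ by $\int_Db$. The exponent is then the integral over $\partial K_L$ of a field that is bounded by $Ct$ and whose value at $p$ depends only on the points within distance $3t$ of $p$. We take patches of side length $n$ at mutual distance $7t$. Their contributions are independent, and the rest of the boundary contributes at most $(Ct^2/n+o(1))L^k$. On each patch we replace $b$ by its supremum.

Consider any sequence of patches with $L\to\infty$ along which these suprema converge to some $b$. The contributions of the patches are bounded. After rigid motions they converge in probability to the corresponding functional $F$ of the half-space over $Q_n$, because ties have probability zero.

For the half-space, $\chi(z)=1$ and $s>h(p)$ imply that a point of $\eta^+$ nearest to $z$ has distance at least $2t$ or height at least $t$. In both cases $\rho(z,\eta^-)\geq t-s$, that is, $s\geq t/2-G(p)$. With $W=G+(\xi/2-t)_+$ we obtain
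$$F\leq\int_{Q_n}\big(f+3W\big),\qquad f=\theta h+\theta'(h_+\wedge R)+b\1(m\geq t).$$
Since $F$ and $-W$ are increasing, (\ref{eq:FKG}) and (\ref{eq:pressure}) give $\log\E e^F\leq n^k(\Pi(f)+3\E W)$. Here $\E W\to0$ as $t\to\infty$ by (\ref{eq:gap}). Finally, $\Pi(f)$ is non-negative and $1$-Lipschitz in $b$, and the function $b$ is Riemann integrable. Summing over the patches and letting $n\to\infty$ proves the assertion.
\end{proof}

For the lower bound, let $u\geq0$ be a Lipschitz function on $\partial K$ and $\Sigma=\{u>0\}$. Let $c_L\to\infty$ with $c_L/\sqrt L\to y<\infty$, and put $\varphi=c_Lu$ on $\partial K_L$. For $\eps\in(0,1)$ we consider the film and the void
$$E=\{0<s<\varphi(p)\},\qquad E'=\{0<s<2\varphi(p)+2\eps\}.$$
The expansion of $j_p$ gives
\begin{equation}\label{eq:voidvolume}
\Vol(E')=2\Vol(E)+L^k\Big(y^2\int_{\partial K}Hu^2\,dp+2\eps S+o(1)\Big).
\end{equation}

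\begin{lemma}\label{lem:film}
Fix $R>0$. Given $\eta\cap E'=\emptyset$, the expected volume of the set of all $z\notin A$ with $p\in L\Sigma$ and $-R\leq s<\varphi(p)$ is $o(L^k)$.
\end{lemma}

\begin{proof}
The constants may depend on $u$, $y$ and $R$. For $z=p+s\nu(p)$ as in the statement, let $\varrho=2\varphi(p)+\eps-s\leq C\sqrt L$. We claim that $B^d(z,\varrho)\subset K_L\cup E'$ for large $L$. Let $z'=p'+s'\nu(p')$ be a point of this ball outside $K_L$, at distance $l$ from the normal line at $p$. Its height over the tangent plane at $p$ is at most $s+\varrho-l^2/(2\varrho)$. By the rolling ball property,
$$s'\leq2\varphi(p)+\eps-l^2/(2\varrho)+Cl^2/L\leq2\varphi(p)+\eps-cl^2/\sqrt L.$$
Moreover, $\|p-p'\|\leq2l$ and $\varphi$ is $C/\sqrt L$-Lipschitz. Hence $s'-2\varphi(p')\leq\eps+(Cl-cl^2)/\sqrt L<2\eps$, which proves the claim.

So $z\in A$ as soon as $B^d(z,\varrho)\cap K_L$ contains a point of $\eta$. The tangent plane at $p$ cuts off from the ball a cap of depth $\sigma=\varrho-s=2(\varphi(p)-s)+\eps\leq2\varrho$. As $\varrho=o(L)$, the cap of depth $\sigma/2$ lies in $K_L$, and it has volume at least $c\sigma(\sigma\varrho)^{k/2}$. Since $\varrho\geq\max(\varphi(p),\sigma/2)$, the expected volume per unit area at $p$ is at most
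$$C\int_0^\infty\exp\big(-c\sigma^{1+k/2}\max(\varphi(p),\sigma/2)^{k/2}\big)d\sigma.$$
This is bounded and tends to zero as $\varphi(p)\to\infty$. Dominated convergence on $\Sigma$ concludes the proof.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:tail} b).} Put $a=\lambda v$. The functions $I$ and $\Gamma_K$ are continuous on $[0,\infty)$, and $\Gamma_K(0)=0$. Passing to subsequences and using a), we see that it suffices to prove the following two statements.
\begin{itemize}
\item[(i)] If $a/(SL^k)\to x<\infty$, then $\log\P(Z\geq a)=-L^k(SI(x)+o(1))$.
\item[(ii)] If $a/L^k\to\infty$ and $a/L^{k+1/2}\to y<\infty$, then
$$\log\P(Z\geq a)=-2a-L^k\big(\Gamma_K(y)-\gamma S+o(1)\big).$$
\end{itemize}

\emph{Upper bounds.} We use Proposition \ref{prop:transfer} with $\theta'=\mu'=0$ and let $t\to\infty$. For $\mu=0$ we have $b=0$ and $\theta Z\leq\theta X+\Phi$, so that $\log\E e^{\theta Z}\leq L^k(S\Lambda(\theta)+o(1))$ for $\theta\leq2$. This gives the upper bound in (i).

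For general $\mu$ we have $b=\mu^2/H$. With $\theta_L=2+2\mu/\sqrt L$ we have $\theta_LZ\leq2X+\Phi+o(L^k)$. Theorem \ref{thm:flat} b) and dominated convergence give
$$\log\E e^{\theta_LZ}\leq L^k\Big(\int_{\partial K}\max(\gamma,\mu^2/H)\,dp+o(1)\Big).$$
Markov's inequality and optimization over $\mu$ give the upper bound in (ii).

\emph{The optimal profile.} Let $y>0$ and let $\mu$ attain the supremum in $\Gamma_K(y)$. The first-order condition yields a Borel set $\Sigma_0$ with
\begin{equation}\label{eq:firstorder}
\{H<\mu^2/\gamma\}\subset\Sigma_0\subset\{H\leq\mu^2/\gamma\},\qquad\int_{\Sigma_0}\frac\mu H\,dp=y.
\end{equation}
For $u=\1_{\Sigma_0}\mu/H$, the functional in (\ref{eq:variational}) equals $2\mu y-\int_{\Sigma_0}(\mu^2/H-\gamma)=\Gamma_K(y)$. Together with $Hu^2+\gamma\geq2\mu u-(\mu^2/H-\gamma)_+$, this proves (\ref{eq:variational}).

Given $\eps>0$, approximation yields a Lipschitz function $u\geq0$ with integral one such that $\Sigma=\{u>0\}$ has negligible boundary and
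\begin{equation}\label{eq:profile}
y^2\int_{\partial K}Hu^2\,dp+\gamma|\Sigma|\leq\Gamma_K(y)+\eps.
\end{equation}
For $y=0$ this is achieved by any such $u$ with small support.

\emph{Lower bounds.} Let $x'\geq0$. By Theorem \ref{thm:flat} a) and the continuity of $I$, there is an $n$ with $\P(Z_n>x'n^k)>\exp(-n^k(I(x')+\eps))$. The same inequality holds if $h$ is clipped to $[-R,R]$ and $R$ is large. We take patches of side length $n$ that cover all but $o(L^k)$ of the complement of $L\overline\Sigma$, and we call the sets $\{p\in\text{patch},\,|s|\leq R\}$ blocks. The integral of $\1_A-\1_{K_L}$ over a block converges in distribution to the clipped version of $Z_n$, uniformly over the blocks. For large $L$, it therefore exceeds $x'n^k$ with probability at least $\exp(-n^k(I(x')+\eps))$. These events are increasing.

Let $W$ be the volume of the part of $(K_L\cup E)\setminus A$ outside the blocks. A point of $K_L$ at depth $\sigma$ is missed by $A$ with probability at most $\exp(-\kappa_d\sigma^d)$. If $R$ is large enough, this and Lemma \ref{lem:film} show that the conditional expectation of $W$ given $\eta\cap E'=\emptyset$ is at most $\eps L^k$. So the increasing event $\{\eta\cap E'=\emptyset,\ W\leq2\eps L^k\}$ has probability at least $e^{-\Vol(E')}/2$. With $S'=S-|\Sigma|$, the Harris-FKG inequality gives for large $L$
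\begin{equation}\label{eq:lower}
\P\big(Z\geq\Vol(E)+(x'S'-3\eps)L^k\big)\geq\exp\big(-\Vol(E')-S'L^k(I(x')+\eps)-o(L^k)\big).
\end{equation}

In case (i) we use (\ref{eq:lower}) with $u=0$ and $x'=x+4\eps/S$. In case (ii) we take $u$ from (\ref{eq:profile}) and $x'=x_c$, and we choose $c_L$ such that $\Vol(E)=a-(x_cS'-3\eps)L^k$. Then $c_L\to\infty$ and $c_L/\sqrt L\to y$. By (\ref{eq:voidvolume}) and $I(x_c)=2x_c-\gamma$,
$$-\log\P(Z\geq a)\leq2a+L^k\Big(y^2\int_{\partial K}Hu^2\,dp-\gamma S'+C\eps\Big)\leq2a+L^k\big(\Gamma_K(y)-\gamma S+C\eps\big).$$
Letting $\eps\to0$ finishes the proof in both cases.\hfill$\Box$

\section{Proof of Theorem \ref{thm:shape}}\label{sec:shape}

In each case we show that the intersection of $\{Z\geq a\}$ with the unwanted event is less likely than $\{Z\geq a\}$ by a factor $e^{-cL^k}$, where now $c$ may depend on all fixed parameters.

\paragraph{Proof of a).} Since $x<x_c$, there is a $\theta<2$ with $I(x)=\theta x-\Lambda(\theta)$. With $R=t/2$ we have $Z^{\rm far}=SL^k(V_\infty-V_R)$. On the event $\{Z\geq a,\ V_\infty-V_R>\eps\}$,
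$$\theta X+2Z^{\rm far}\geq\theta a+(2-\theta)\eps SL^k.$$
By Proposition \ref{prop:transfer} with $\theta'=\mu=\mu'=0$, this event has probability at most
$$\exp\big(-L^k(SI(x)+(2-\theta)\eps S-\omega(t)-o(1))\big).$$
It remains to choose $t$ large and to compare with Theorem \ref{thm:tail} b).\hfill$\Box$

\paragraph{Proof of b).} Let $x^*=x_0+1$, with $x_0$ from Theorem \ref{thm:flat} c). Given $R$, take $\theta'$ from the same statement. On the event $\{Z\geq a,\ V_R>x^*\}$,
$$2X+\theta'X_R+2Z^{\rm far}\geq2a+\theta'x^*SL^k.$$
By Proposition \ref{prop:transfer} with $\theta=2$ and $\mu=\mu'=0$, this event has probability at most
$$\exp\big(-2a+L^k(\gamma S-\theta'S+\omega(t)+o(1))\big).$$
Since $x\geq x_c$, Theorem \ref{thm:tail} gives $\log\P(Z\geq a)=-2a+L^k(\gamma S+o(1))$. Again it suffices to choose $t$ large.\hfill$\Box$

\paragraph{Proof of c).} By (\ref{eq:firstorder}) and the assumption on the level set, $\int_{\partial K}u_y\,dp=y$, and $u_y$ is continuous almost everywhere. We apply Proposition \ref{prop:transfer} with $\theta=2$, $\theta'=0$, $g=u_y$ and a small $\mu'>0$. Then $b=(\mu^2+\mu'^2)/H$ where $H<\mu^2/\gamma$, and $b=(\mu+\mu')^2/H$ elsewhere. Therefore
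\begin{align*}
\Delta(\mu')&:=\int_{\partial K}\big(\max(\gamma,b)-\max(\gamma,\mu^2/H)\big)dp\\
&\leq C\mu'^2+C\mu'\,\big|\{\mu^2\leq\gamma H\leq(\mu+\mu')^2\}\big|=o(\mu')
\end{align*}
as $\mu'\to0$.

Consider the event that $Z\geq a=yL^{k+1/2}$ and $\Vol(A\setminus LK_y)\geq\eps L^{k+1/2}$. The layer $\{0<s\leq t/2\}$ has volume $O(L^k)$, so on this event
$$2X+\Phi\geq2a+L^k\big(2\mu y+2\mu'\eps-o(1)\big).$$
By Proposition \ref{prop:transfer} and Theorem \ref{thm:flat} b), with $t\to\infty$, its probability is at most
$$\exp\Big(-2a-L^k\big(\Gamma_K(y)-\gamma S+2\mu'\eps-\Delta(\mu')-o(1)\big)\Big).$$
We choose $\mu'$ with $\Delta(\mu')\leq\mu'\eps$ and compare with Theorem \ref{thm:tail} b). In the original scale, this shows that $\Vol(\A(K)\setminus K_y)/v\to0$ in $\P_v$-probability. Finally, $\Vol(K_y)=\Vol(K)+v+o(v)$, so that under $\P_v$
$$\Vol(\A(K)\Delta K_y)=2\Vol(\A(K)\setminus K_y)+\Vol(K_y)-\PV(K)\leq2\Vol(\A(K)\setminus K_y)+o(v).$$
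This concludes the proof.\hfill$\Box$

\begin{remark}\rm
Several questions remain open. We do not know whether $x^*$ can be taken equal to $x_c$, and Theorem \ref{thm:shape} b) does not determine the shape of the condensate. For a ball in the regime of partial wetting, the functional (\ref{eq:variational}) fixes the area and the thickness of the film but not its position. Positivity of $H$ is what confines the film in Lemma \ref{lem:far}. For polytopes and for the lower tail this confinement is absent, and other scales should appear.
\end{remark}

\end{document}
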